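# Ideals equal to a Fitting ideal, by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud, Ficarra, Herzog and Moradi classified the ideals $I$ of grade at least $j\ge2$ with $\operatorname{Fitt}_{j-1}(I)=I$ in two cases: when $j=2$, and when $I$ is a squarefree monomial ideal. We give a short proof of their classification from a single lemma, which is an application of Cramer's rule. The proof makes no use of monomials. It therefore also gives the classification for all ideals of grade at least $j$ in Noetherian local rings, as those authors expected.

## 1. Known results and what is new

Rings are commutative and Noetherian, and $I$ is always a proper ideal. We write $\mu(I)$ for its minimal number of generators. The ideal $I$ is *perfect* if equality holds in $\operatorname{grade}I\le\operatorname{pd}R/I$.

The main question of [EFHM] is when an ideal equals one of its Fitting ideals. The answer given there has two parts.

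**Theorem A** ([EFHM, Theorem 3.1]). *Let $R$ be local. If $\operatorname{grade}I\ge2$ and $\operatorname{Fitt}_1(I)=I$, then $I$ is perfect of grade $2$.*

**Theorem B** ([EFHM, Theorem 3.3]). *Let $I$ be a squarefree monomial ideal in a polynomial ring $S$ over a field, with $\operatorname{grade}I\ge j\ge2$. The following are equivalent.*

- (i) $\operatorname{Fitt}_{j-1}(I)=I$.
- (ii) $\operatorname{Fitt}_{j-1}(I)$ *is squarefree.*
- (iii) *If $j=2$, then $I$ is perfect of grade $2$. If $j>2$, then $I$ is generated by a regular sequence of length $j$.*

The proof of Theorem A in [EFHM] uses the structure theorem [BE2] and the exactness criterion [BE1] of Buchsbaum and Eisenbud. The proof of Theorem B uses Koszul homology and an unmixedness result, and then divides into two cases. For $j=2$ it uses Alexander duality and the theorems of Eagon–Reiner and Fröberg. For $j>2$ it uses induction on the number of minimal primes, monomial localization, degree estimates and a case analysis.

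More recently, Miyashita [Mi, Proposition 2] generalized Theorem A. If an ideal $I$ of a local ring contains a nonzerodivisor and $\operatorname{End}_R(I)=R$, then $\operatorname{pd}I\le1$ if and only if $\operatorname{Fitt}_1(I)\cong I$. That result concerns only $\operatorname{Fitt}_1$. For $j>2$ we know of no proof of Theorem B other than the original one.

The introduction of [EFHM] states the expectation that (i) and (iii) are equivalent for any ideal of grade at least $j$ in a local ring. We prove this stronger statement, which to our knowledge is new for $j>2$.

**Main Theorem.** *Let $(R,\mathfrak m)$ be local and let $\operatorname{grade}I\ge j\ge2$.*

1. *If $j=2$, then $\operatorname{Fitt}_1(I)=I$ if and only if $I$ is perfect of grade $2$.*
2. *If $j>2$, then $\operatorname{Fitt}_{j-1}(I)=I$ if and only if $I$ is generated by a regular sequence of length $j$.*

Our proof uses none of the tools listed above. It also assumes neither the Hilbert–Burch theorem nor any result of [EFHM] or [Mi].

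Part 1 follows from Cramer's rule and Nakayama's lemma. This technique is classical, and we claim no priority for it. The first half of our lemma is the identity behind the Hilbert–Burch theorem, and the second half is the argument of Lipman's lemma [Li]. The new point is that the same lemma, applied modulo $j-2$ of the generators, settles every $j$. This replaces all of the combinatorics in Theorem B.

### Background

Let the row $f=(f_1,\dots,f_n)$ generate $I$. A *relation* on $f$ is a column $z\in R^n$ with $fz=0$. An example is the Koszul relation $f_ke_i-f_ie_k$.

By definition, $\operatorname{Fitt}_{n-r}(I)$ is generated by the $r\times r$ minors of the $n\times r$ matrices whose columns are relations. It suffices to take the columns from a generating set of the relations. The resulting ideal is independent of $f$ and commutes with localization [Ei, §20.2]. If $R$ is local and $n=\mu(I)$, then all relations have entries in $\mathfrak m$.

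We use Nakayama's lemma, prime avoidance and Krull's height theorem. We also use these basic facts about regular sequences in a local ring [BH, §§1.1–1.2]:

- A permutation of a regular sequence is regular.
- All maximal regular sequences in $I$ have length $\operatorname{grade}I$, and $\operatorname{grade}I\le\operatorname{height}I$.
- A relation on a regular sequence has its entries in the ideal that the sequence generates.

## 2. The lemma and the case $j=2$

Let $B$ be an $(r+1)\times r$ matrix. Write $B'$ for $B$ without its last row, and use the same notation for columns. Let $\Delta(B)$ be the row of signed maximal minors,
$$\Delta_i(B)=(-1)^{r+1-i}\det(B\text{ without row }i).$$
Its last entry is $\det B'$, and Laplace expansion gives $\Delta(B)B=0$.

**Lemma.** *Let $f=(f_1,\dots,f_{r+1})$, where $r\ge1$ and $f_{r+1},f_1$ is a regular sequence. Let $B$ be an $(r+1)\times r$ matrix with $fB=0$. Then $\Delta(B)=cf$ for some $c\in R$. If $c$ is a unit, the columns of $B$ are a basis of the module of relations on $f$.*

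*Proof.* Put $a=f_{r+1}$. The rows $b_k$ of $B$ satisfy $ab_{r+1}=-\sum_{k\le r}f_kb_k$. Substituting this into the minors gives Cramer's rule,
$$a\,\Delta(B)=(\det B')\,f .$$
In particular, $f_1\det B'\in(a)$. Since $a,f_1$ is regular, $\det B'=ca$ for some $c\in R$. Cancelling $a$ gives $\Delta(B)=cf$.

Suppose that $c$ is a unit. Then $\det B'$ is a nonzerodivisor, so the columns of $B$ are linearly independent.

Let $z$ be a relation. The $k$th entry of $\operatorname{adj}(B')z'$ is $\det B_k'$, where $B_k$ is $B$ with its $k$th column replaced by $z$. By the first paragraph applied to $B_k$, this entry lies in $(a)=(\det B')$. Hence
$$\operatorname{adj}(B')z'=(\det B')\,y\qquad\text{for some }y\in R^r.$$
Multiplying by $B'$ and cancelling $\det B'$ gives $z'=B'y$. So the first $r$ entries of the relation $z-By$ vanish. Its last entry is then killed by $a$, and vanishes too. Thus $z=By$. ∎

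**Proof of part 1 of the Main Theorem, and so of Theorem A.** Choose generators $f$ of $I$ as in the Lemma. They need not be minimal, so we may simply add a regular sequence of length two in $I$ to any generating set. By the Lemma,
$$\operatorname{Fitt}_1(I)=\mathfrak cI, \tag{1}$$
where $\mathfrak c$ is generated by the scalars $c$ of all the matrices $B$.

Suppose that $\operatorname{Fitt}_1(I)=I$. By Nakayama's lemma, one of these scalars is a unit. The Lemma then gives an exact sequence $0\to R^r\to R^{r+1}\to I\to0$. Hence
$$2\le\operatorname{grade}I\le\operatorname{pd}R/I\le2,$$
so $I$ is perfect of grade $2$.

Conversely, suppose that $I$ is perfect of grade $2$. Then the relations on $f$ form a free module, and inverting $f_{r+1}$ shows that its rank is $r$. Taking a basis as the columns of $B$, we get $\operatorname{Fitt}_1(I)=cI\subseteq(c)$. For each $k$, the $r$ Koszul relations $f_ke_i-f_ie_k$ with $i\ne k$ have $f_k^r$ as a minor. So every prime containing $c$ contains $I$, and has height at least $2$. By Krull's theorem, $c$ is a unit. Thus $\operatorname{Fitt}_1(I)=I$. ∎

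## 3. The case $j>2$

**Proof of part 2 of the Main Theorem.** Suppose first that $I$ is generated by a regular sequence of length $j$. Then $\operatorname{Fitt}_{j-1}(I)$ is generated by the entries of the relations on that sequence. These entries lie in $I$, and each generator occurs in a Koszul relation. So $\operatorname{Fitt}_{j-1}(I)=I$.

For the converse, put $n=\mu(I)\ge j$ and $r=n-j+1$. Thus $\operatorname{Fitt}_{j-1}(I)$ is generated by $r\times r$ minors. Steps 1 and 2 use only that $\operatorname{grade}I\ge j$.

**Step 1. There are minimal generators $f_1,\dots,f_n$ of $I$, any $j$ or fewer of which form a regular sequence.**

This is a standard use of prime avoidance. Suppose that $f_1,\dots,f_k$ have been chosen and do not yet generate $I$. Consider the ideal $(f_1,\dots,f_k)+\mathfrak mI$, and the associated primes of $R/(f_i:i\in U)$ for all $U\subseteq\{1,\dots,k\}$ with $|U|<j$. The first ideal does not contain $I$, by Nakayama's lemma. None of the primes contains $I$, because $\operatorname{grade}I\ge j$. Choose $f_{k+1}\in I$ outside all of these finitely many ideals.

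The property obtained does not depend on the order of the generators, so we may renumber them freely.

**Step 2. Apply the Lemma modulo $j-2$ generators.**

Let $\delta$ be an $r\times r$ minor of an $n\times r$ matrix $M$ with $fM=0$. Renumber so that $\delta$ uses the first $r$ rows. Let $B$ consist of the first $r+1$ rows of $M$, so that $\delta=\det B'$. Let $x=(f_{r+2},\dots,f_n)$ be the row of the last $j-2$ generators, and let $X$ be the ideal they generate.

Over $R/X$, the sequence $f_{r+1},f_1$ is regular and $(f_1,\dots,f_{r+1})B=0$. The Lemma gives $c\in R$ with
$$\Delta(B)\equiv c\,(f_1,\dots,f_{r+1})\pmod X. \tag{2}$$
The last entry of (2) shows that
$$\delta=c_{r+1}f_{r+1}+\dots+c_nf_n\qquad\text{for some }c_l\in R. \tag{3}$$

**Step 3. Change generators.**

Now assume that $\operatorname{Fitt}_{j-1}(I)=I$. Then we can choose $\delta\notin\mathfrak mI$, so some coefficient in (3) is a unit. Renumber $f_{r+1},\dots,f_n$ so that this coefficient is $c_{r+1}$, and form $B$, $x$, $X$ and $c$ for the new order.

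We have $cf_{r+1}\equiv\delta\equiv c_{r+1}f_{r+1}\pmod X$. Hence $c\equiv c_{r+1}\pmod X$, and $c$ is a unit. Put $g=\Delta(B)$. By (2) and the Lemma:

- the $n$ entries of the row $(g,x)$ generate $I$, necessarily minimally;
- over $R/X$, the columns of $B$ generate the relations on $g$.

Moreover, $gB=0$ holds in $R$ itself.

**Step 4. The relations on $(g,x)$ are generated by the columns of $\binom B0$ and by relations with all entries in $I$.**

Let $gu+xv=0$. Modulo $X$, the column $u$ is a relation on $g$. So $u=By+u_0$, where $u_0$ has entries in $X$. Since $gB=0$,
$$xv=-gu_0\in IX .$$
Thus $xv=xw$ for some column $w$ with entries in $I$. Then $v-w$ is a relation on the regular sequence $x$, so its entries lie in $X\subseteq I$. Therefore the relation
$$\binom uv-\binom B0y=\binom{u_0}v$$
has all its entries in $I$.

**Step 5. Count generators.**

Suppose that $r\ge2$, and compute $\operatorname{Fitt}_{j-1}(I)$ from the relations in Step 4. All their entries lie in $\mathfrak m$. So an $r\times r$ minor that uses a column with entries in $I$ lies in $\mathfrak m^{r-1}I\subseteq\mathfrak mI$. Every other minor is $0$ or $\pm g_i$. Hence
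$$I=\operatorname{Fitt}_{j-1}(I)\subseteq(g_1,\dots,g_{r+1})+\mathfrak mI .$$
This gives $n\le r+1=n-j+2$, which contradicts $j>2$.

Therefore $r=1$, that is, $n=j$. By Step 1, $I$ is generated by a regular sequence of length $j$. ∎

## 4. Proof of Theorem B

**(i)⇔(iii).** This holds for every homogeneous ideal $I\subset S$ of grade at least $j$. Let $\mathfrak n$ be the ideal generated by the variables. The ideal $\operatorname{Fitt}_{j-1}(I)$ is homogeneous, and two homogeneous ideals are equal if and only if their localizations at $\mathfrak n$ are equal. Localization at $\mathfrak n$ also preserves $\operatorname{grade}I$, $\operatorname{pd}S/I$ and $\mu(I)$; see [BH, §1.5]. Finally, a homogeneous ideal of grade at least $j$ is generated by a regular sequence of length $j$ exactly when $\mu(I)=j$. The equivalence therefore follows from the Main Theorem for $S_{\mathfrak n}$.

**(i)⇔(ii).** Clearly (i) implies (ii). For the converse we note that, in any Noetherian ring,
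$$\sqrt{\operatorname{Fitt}_i(I)}=\sqrt I\qquad\text{for }1\le i<\operatorname{height}I. \tag{4}$$
This is [EFHM, Theorem 4.1], and we recall the short argument. Computing with minimal generators of $I_P$ shows that a prime $P$ contains $\operatorname{Fitt}_i(I)$ exactly when $\mu(I_P)>i$. If $P\not\supseteq I$, then $\mu(I_P)=1\le i$. If $P\supseteq I$, then $\mu(I_P)\ge\operatorname{height}I>i$ by Krull's theorem. This proves (4).

Under (ii), both $I$ and $\operatorname{Fitt}_{j-1}(I)$ are radical. By (4) they are equal. ∎

## 5. The general containments

The containments of [EFHM, Theorem 1.1] were not assumed above. For completeness, we show that they too need no Koszul homology.

**(a)** *If $I=(f_1,\dots,f_n)$ and $1\le i\le n$, then $I^{n-i}\subseteq\operatorname{Fitt}_i(I)$. Equality holds if $f$ is a regular sequence, or if $f$ minimally generates the maximal ideal of a local ring.*

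Put $t=n-i$ and take a product of $t$ generators, with repetitions allowed. Number the generators in order of first appearance in this product. The product is then $f_{p_1}\cdots f_{p_t}$ with $p_l\le l$. Consider the Koszul relations
$$f_{p_l}e_{l+1}-f_{l+1}e_{p_l}\qquad(1\le l\le t).$$
In rows $2,\dots,t+1$ they form a triangular matrix whose determinant is the given product. This proves the inclusion. In the two special cases, all relations have entries in $I$, which gives the reverse inclusion.

**(b)** *If $\operatorname{grade}I\ge j\ge1$, then $\operatorname{Fitt}_{j-1}(I)\subseteq I$.*

For $j=1$ we have $\operatorname{Fitt}_0(I)\subseteq\operatorname{Ann}I=0$. For $j\ge2$ it suffices to check the inclusion after localizing at each prime containing $I$, and such a localization does not lower the grade. The inclusion is then (1) if $j=2$, and (3) if $j>2$.

Containment (b) was used earlier by Eisenbud and Mazur [EM, proof of Theorem 4], who deduce it from [BE2].
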